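\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\Xc{{\mathcal X}}
\def\Bc{{\mathcal B}}
\def\Pc{{\mathcal P}}
\def\Ic{{\mathcal I}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Reg}{Reg}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\title{Bandit-order regret bounds under locally observable partial monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the regret of a partial monitoring game depends on the number $K$ of actions. For non-degenerate locally observable games with $m$ signals per action and $T$ rounds, the best known general bound is of order $mK^{3/2}\sqrt{T\log K}$. We show that the worst-case regret is $m\sqrt{KT}$, up to a power of $\log K$, when the losses take values in a fixed finite set such as $\{0,1\}$. The same holds when some outcome distribution of full support ties all Pareto optimal actions. For arbitrary losses we lower the exponent of $K$ from $3/2$ to $3/5$. The upper bounds hold against adaptive adversaries, with high probability, and with expert advice. They come from an inequality for the edges of a polyhedron, which we prove with a Markov chain on its vertices.
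\end{abstract}

\maketitle

\section{Introduction}

Partial monitoring is a repeated game in which a forecaster picks one of $K$ actions, an adversary picks an outcome, and the forecaster receives a signal that need not reveal any loss. Prediction with expert advice and the bandit problem are special cases. Under full information, accurate regret bounds can be read from supersolutions of a parabolic equation, see e.g. \cite{DK,KKW}. Bayraktar, Ekren and Zhang \cite{BEZ} carried this method to a game with partial observation, in which the adversary's mixed action is announced after every round. They left open what can be done without this announcement. We consider that situation, with their regret criterion and with general losses and signals.

The dependence of the minimax regret on the horizon $T$ is understood. It is $0$, or of order $\sqrt T$, $T^{2/3}$ or $T$, and the nontrivial games of order $\sqrt T$ are the \emph{locally observable} ones \cite{FR,BFPRS,LSclean,LSinfo}. Much less is known about the factor in front of $\sqrt T$. For non-degenerate locally observable games with at most $m$ signals per action, Lattimore and Szepesv\'ari \cite{LSinfo,LSexo} proved the bound
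\begin{align}\label{eq:LS}
2mK^{3/2}\sqrt{3T\log K}.
\end{align}
To our knowledge it is still the best general bound in the adversarial setting; see \cite{TIH} for best-of-both-worlds versions and \cite{DEC} for instance-dependent ones. In a contextual model whose outcomes are drawn from a member of a known class $\mathcal Q$, the recent work \cite{BQJZ} obtains the order $mK\sqrt{T\log|\mathcal Q|}$. Bandits only give the lower bound $\sqrt{KT}$ \cite{ACFS}. This leaves the question of whether indirect feedback can make a locally observable game polynomially harder in $K$ than a bandit.

We answer it negatively for two large classes of games. If the losses belong to a fixed finite set, or if the game is \emph{balanced} (Definition~\ref{def:game}), the regret is at most
$$m\sqrt{KT}\cdot\mathrm{polylog}(K).$$
A game with losses in $\{0,1\}$ shows that $m\sqrt{KT}$ cannot be improved. For all other non-degenerate locally observable games we obtain $mK^{3/5}\sqrt T\cdot\mathrm{polylog}(K)$. None of these bounds depends on the number of outcomes.

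Local observability only allows the forecaster to compare actions joined by an edge of the polyhedron of losses. The proofs of \eqref{eq:LS} compare distant actions by adding estimates along a path, which may have $K-1$ edges. We use no paths. Instead we cut the polyhedron by a hyperplane and run a Markov chain on the vertices that is almost a martingale and keeps returning to the cut. Uniform convexity bounds its quadratic variation at the price of a factor $\log K$, and this produces an edge across the cut whose height is large compared with its squared length. Varying the hyperplane gives a bound on the information ratio that is nearly linear in $K$ for the two classes above. A minimax argument then yields a discrete supersolution, and a verification argument gives the regret bound.

For arbitrary real losses a gap of $K^{1/10}$, besides logarithms, remains between our upper and lower bounds. We do not treat degenerate games, and we have not optimized the logarithms.

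In Section~\ref{s:form} we describe the game and state the results. Section~\ref{s:edges} contains the geometric estimates, and Section~\ref{s:info} derives from them a comparison between regret and information. The upper and lower bounds are proved in Sections~\ref{s:upper} and~\ref{s:lower}.

\subsection{Notations}
We write $[K]=\{1,\dots,K\}$, and $\Pc(F)$ for the probability vectors on a finite set $F$. Inequalities and absolute values of vectors are understood coordinatewise. The image of a signed measure $v$ under a map $\Phi$ is $\Phi_\sharp v$, and $\TV(p,p')=\frac12\|p-p'\|_1$. The letter $C$ denotes an absolute constant that may change from line to line. We fix $K,m\geq2$ and set
$$A=15\log(2K).$$

\section{Formulation of the problem}\label{s:form}

A game consists of a finite set $\Xc$ of outcomes and, for each action $a\in[K]$, a loss vector $\ell_a\in[0,1]^{\Xc}$ and a signal map $\Phi_a$ on $\Xc$ taking at most $m$ values. These are known to both players. Let $\Pi$ be a finite set of at least two experts.

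At round $t$ the adversary, who may use the whole past, chooses an outcome $x_t$ and a recommendation $a_t(\pi)\in[K]$ for each $\pi\in\Pi$. The forecaster sees the recommendations, draws an action $I_t$, and observes only $\Phi_{I_t}(x_t)$. The regret is
$$\Reg_T=\max_{\pi\in\Pi}R_T(\pi),\qquad R_t(\pi)=\sum_{i=1}^t\big(\ell_{I_i}(x_i)-\ell_{a_i(\pi)}(x_i)\big).$$
The usual problem is the case $\Pi=[K]$, $a_t(\pi)=\pi$. We denote its minimax expected regret by $v_T$.

The cell $C_a$ of an action is the set of $\lambda\in\Pc(\Xc)$ for which $a$ minimizes $\ip{\lambda,\ell_a}$. An action is \emph{Pareto optimal} if $\dim C_a=|\Xc|-1$. Two Pareto optimal actions $b,c$ are \emph{neighbors} if $\dim(C_b\cap C_c)=|\Xc|-2$. Parts (i) and (ii) of the next definition are standard, see \cite{LSexo}.

\begin{definition}\label{def:game}
(i) A game is non-degenerate if the loss vectors are distinct and every action with a nonempty cell is Pareto optimal.

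(ii) A non-degenerate game is locally observable if for all neighbors $b,c$ there are real functions $f,f'$ such that $\ell_c-\ell_b=f\circ\Phi_b+f'\circ\Phi_c$.

(iii) A game is balanced if some $\lambda_0\in\Pc(\Xc)$ of full support belongs to the cell of every Pareto optimal action.
\end{definition}

For example, a game is balanced if for each outcome $x$ there is an outcome $x'$ with $\ell_a(x')=1-\ell_a(x)$ for all $a$.

\subsection{Main results}
Let $\gamma$ be the smallest nonzero value of $|\ell_a(x)-\ell_b(x)|$, and put
\begin{align}\label{eq:L}
\kappa=\min\{K^{1/5},\gamma^{-1}\},\qquad
L=\begin{cases}\log(2K)&\text{if the game is balanced,}\\ \kappa\log^5(2K)&\text{otherwise.}\end{cases}
\end{align}

\begin{thm}\label{thm:upper}
In every non-degenerate locally observable game, the forecaster has a strategy such that, against every adversary,
$$\E[\Reg_T]\leq Cm\sqrt{LKT\log|\Pi|}.$$
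For each $\epsilon\in(0,1)$, there is also a strategy for which $\Reg_T\leq Cm\sqrt{LKT\log(|\Pi|/\epsilon)}$ with probability at least $1-\epsilon$. In particular,
$$v_T\leq\begin{cases}
Cm\sqrt{KT}\,\log(2K)&\text{if the game is balanced,}\\
Cm\sqrt{KT}\,\log^3(2K)&\text{if the losses belong to }\{0,1\},\\
CmK^{3/5}\sqrt{T}\,\log^3(2K)&\text{in all cases.}
\end{cases}$$
\end{thm}

\begin{thm}\label{thm:lower}
For all $K,m\geq2$ there is a balanced, non-degenerate, locally observable game with losses in $\{0,1\}$ such that $v_T\geq m\sqrt{KT}/101$ for all $T\geq m^2K$.
\end{thm}

For losses in any other fixed finite set, $\kappa$ is bounded in terms of that set, so the second bound on $v_T$ holds with a different constant. Until Section~\ref{s:lower}, we fix a non-degenerate locally observable game.

\section{Edges of the loss polyhedron}\label{s:edges}

Let $P=\conv\{\ell_1,\dots,\ell_K\}+\R_+^{\Xc}$, let $V$ be its set of vertices, and let $Q=\conv V$. The normal cone of a $j$-dimensional face of $P$ has dimension $|\Xc|-j$. Hence $V$ consists of the loss vectors of the Pareto optimal actions, which we identify with these actions, and the endpoints of a bounded edge are neighbors. An unbounded edge is a ray in a coordinate direction. In a balanced game, $Q$ is the face of $P$ exposed by $\lambda_0$, so all edges of $Q$ are bounded edges of $P$. We use the same letter for an edge $e=[b,c]$ and for the vector $c-b$; its sign will not matter.

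Fix $\lambda,\lambda'\in\Pc(\Xc)$ and define
\begin{align}\label{eq:S}
v=\lambda-\lambda',\qquad S_b=4m\TV\big((\Phi_b)_\sharp\lambda,(\Phi_b)_\sharp\lambda'\big).
\end{align}
Thus $S_b$ measures how well action $b$ distinguishes $\lambda$ from $\lambda'$. For $\rho\geq0$, consider the seminorm
$$N_\rho(y)=\max\{\ip{w,y}:\ |w|\leq|v|,\ \|w\|_1\leq\rho\}.$$
It is nondecreasing in $\rho$ and satisfies
\begin{align}\label{eq:N}
N_\rho(y)\leq\rho\|y\|_\infty,\qquad N_\rho(y)\leq\ip{|v|,|y|}.
\end{align}
The following lemma is our only use of observability. It is a dual form of the bound on estimation functions in \cite{LSinfo}, with the additional constraint $|w|\leq|v|$.

\begin{lemma}\label{lem:flow}
If $e=[b,c]$ is a bounded edge of $P$ and $S_b\geq S_c$, then $|\ip{v,e}|\leq N_{S_b}(e)$.
\end{lemma}
\begin{proof}
Form a bipartite multigraph with the signals of $b$ on one side and those of $c$ on the other. Each outcome $x$ is an arc from $\Phi_b(x)$ to $\Phi_c(x)$ carrying the flow $v_x$, where a negative flow goes backwards. The total supply of this flow is
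$$\tfrac12\|(\Phi_b)_\sharp v\|_1+\tfrac12\|(\Phi_c)_\sharp v\|_1\leq S_b/(2m).$$
Decompose it into flows along cycles and along simple paths from sources to sinks, all respecting the signs of $v$. Let $w$ be the sum of the path flows. Then $|w|\leq|v|$. A simple path has fewer than $2m$ arcs, so $\|w\|_1\leq S_b$. Since $v-w$ is a circulation, its images under $\Phi_b$ and $\Phi_c$ vanish. Local observability gives $\ip{v-w,e}=0$.
\end{proof}

Next we bound the quadratic variation of a stationary chain by its drift. The use of uniform convexity for such bounds goes back to Pisier \cite{Pisier} for martingales; see also Ball \cite{Ball} for Markov chains. We need the following consequence of \cite{BCL}. For $1<p\leq2$ the function $\frac12\|\cdot\|_p^2$ is $(p-1)$-strongly convex with respect to $\|\cdot\|_p$, and so every finitely supported random vector $z$ satisfies
\begin{align}\label{eq:BCL}
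\E\|z\|_p^2\geq\|\E z\|_p^2+(p-1)\,\E\|z-\E z\|_p^2.
\end{align}

\begin{lemma}\label{lem:chain}
Let $N$ be a seminorm. Let $Y,Y'$ be random vectors with the same law, supported on at most $K$ points whose mutual $N$-distances are at most $\rho$. Then $\bar Y=\E[Y'\,|\,Y]$ satisfies
$$\E\,N(Y'-\bar Y)^2\leq A\rho\,\E\,N(\bar Y-Y).$$
\end{lemma}
\begin{proof}
Translate so that $0$ is one of the points, and work modulo the kernel of $N$. Take the nonzero values of $Y$ and of $\bar Y-Y$ and scale each to have $N=1$. Use these vectors, at most $2K$ in number, as the columns of a matrix $B$. On its range define the norm
$$\|y\|_*=\min\{\|z\|_p:\ Bz=y\},\qquad p=1+1/\log(2K).$$
Then $\|Y\|_*\leq\rho$ and $\|\bar Y-Y\|_*\leq N(\bar Y-Y)$. Moreover $N(Bz)^2\leq\|z\|_1^2\leq7.5\|z\|_p^2$, since $(2K)^{1-1/p}\leq\exp(1)$.

Apply \eqref{eq:BCL}, conditionally on $Y$, to the minimizer $z$ that represents $Y'$. We get
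$$\E\big[\|Y'\|_*^2\,\big|\,Y\big]\geq\|\bar Y\|_*^2+\frac2A\,\E\big[N(Y'-\bar Y)^2\,\big|\,Y\big].$$
Take expectations, and use $\E\|Y'\|_*^2=\E\|Y\|_*^2$ together with $\|Y\|_*^2-\|\bar Y\|_*^2\leq2\rho\,N(\bar Y-Y)$.
\end{proof}

Let $h$ be an affine function with linear part $v$, and fix a level $s\notin h(V)$. For $b\in V$ put $d_b=|h(b)-s|$. A bounded edge $e=[b,c]$ is \emph{crossing} if $s$ lies between $h(b)$ and $h(c)$. Its height is then $h_e=d_b+d_c=|\ip{v,e}|$. For $u\in\R_+^{\Xc}$ let $g_u(y)=\ip{u,y}-\min_{b\in V}\ip{u,b}$.

\begin{proposition}\label{prop:edge}
Let $H,\Delta>0$ and $u\in\R_+^{\Xc}$. Suppose that there are $z_\pm\in Q$ with $h(z_\pm)=s\pm H$ and $g_u(z_\pm)\leq\Delta$, and that one of the following holds:
\begin{enumerate}
\item[(B)] the game is balanced, $\tau=0$, $N=\|\cdot\|_\infty$ and $\rho=1$;
\item[(G)] $0<\tau\leq1/2$, $\Delta|v|\leq\tau Hu$, and $N=N_\rho$ with $\rho>0$.
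\end{enumerate}
Set $\varepsilon(\rho)=\tau+\rho/H$. Then there is a measure $\omega$ on the crossing edges, independent of $\rho$ and of total mass in $[1-\tau,1]$, such that
\begin{align}
\sum_e\omega(e)\sum_{b\in e\cap V}\frac{g_u(b)}{d_b+H}&\leq\frac{2\Delta}H,\label{eq:e1}\\
\sum_e\omega(e)\frac{N(e)^2}{h_e}&\leq2A\rho\,\varepsilon(\rho),\label{eq:e2}\\
\sum_{e\ni b,\ 2r\leq N(e)\leq4r}\omega(e)\frac{N(e)}{h_e}&\leq8\varepsilon(\rho)\qquad\text{for all }b\in V,\ r>0.\label{eq:e3}
\end{align}
\end{proposition}
\begin{proof}
We define a Markov transition on $V$. Given $a\in V$, let $z_a\in\{z_+,z_-\}$ be on the other side of the level $s$, and put
$$\theta_a=\frac{d_a}{d_a+H},\qquad y_a=a+\theta_a(z_a-a).$$
Then $y_a\in Q$ and $h(y_a)=s$. Each vertex of the polyhedron $P\cap\{h=s\}$ lies in the relative interior of an edge of $P$, and its recession cone is contained in $\R_+^{\Xc}$. Hence $y_a$ is the mean of a random vertex $Z$ of this polyhedron plus a nonnegative vector. In case (B) we use $Q\cap\{h=s\}$ instead, so that this vector is zero and $Z$ is always on a bounded edge.

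If $Z$ is on a bounded edge, choose the next state among its two endpoints, with conditional mean $Z$. If $Z$ is on an unbounded edge, move to the vertex of that edge. Let $(Y,Y')$ be one step of a stationary version of this chain, and let $\bar Y=\E[Y'\,|\,Y]$. By construction,
\begin{align}\label{eq:drift}
\bar Y-Y=\theta_Y(z_Y-Y)-D,\qquad D\geq0,
\end{align}
where $D$ is a function of $Y$ that vanishes in case (B).

Put $\bar d=\E d_Y>0$. Pair \eqref{eq:drift} with $u$ and take expectations. Stationarity gives
\begin{align}\label{eq:budget}
\E\ip{u,D}+\E[\theta_Yg_u(Y)]=\E[\theta_Yg_u(z_Y)]\leq\Delta\bar d/H.
\end{align}
Both terms on the left are nonnegative, so $\E\ip{|v|,D}\leq\tau\bar d$ in either case. By \eqref{eq:N} and \eqref{eq:drift},
\begin{align}\label{eq:driftN}
\E\,N(\bar Y-Y)\leq\varepsilon(\rho)\bar d.
\end{align}

For a crossing edge $e=[b,c]$, let $p_e=d_b/h_e$. This is the probability of moving to $c$ when $Z\in e$. Define
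$$\omega(e)=\frac{\E[d_{Y'}\1_{Z\in e}]}{\bar d}=\frac{2p_e(1-p_e)h_e}{\bar d}\,\P(Z\in e).$$
When $Z$ is on an unbounded edge, $Z-Y'$ is a positive multiple of a coordinate vector and $d_{Y'}=\ip{|v|,Z-Y'}$. These steps contribute at most $\E\ip{|v|,D}\leq\tau\bar d$ to $\E d_{Y'}=\bar d$. This proves the claim on the total mass.

Each endpoint of $e$ accounts for half of $\E[d_{Y'}\1_{Z\in e}]$. Since $Y'$ has the law of $Y$, \eqref{eq:e1} follows from \eqref{eq:budget}.

For any point $y$, the triangle and Cauchy--Schwarz inequalities give
$$p_e(1-p_e)N(e)^2\leq p_eN(c-y)^2+(1-p_e)N(b-y)^2.$$
Taking $y=\bar Y$, we see that the left side of \eqref{eq:e2} is at most $2\,\E N(Y'-\bar Y)^2/\bar d$. Lemma~\ref{lem:chain} and \eqref{eq:driftN} prove \eqref{eq:e2}.

Finally, let $F(y)=(N(y-b)-r)^+$, which is convex and $1$-Lipschitz for $N$. Let $Z'=Z$ on bounded edges and $Z'=Y'$ otherwise, so that $\E[Z'\,|\,Y]=\bar Y$. Then
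$$\E F(Y')-\E F(Z')\leq\E F(Y)-\E F(\bar Y)\leq\varepsilon(\rho)\bar d.$$
By Jensen's inequality, every edge contributes nonnegatively to the left side. An edge $e=[b,c]$ with $2r\leq N(e)\leq4r$ contributes $\P(Z\in e)$ times
$$\min\{p_e(N(e)-r),\,(1-p_e)r\}\geq p_e(1-p_e)N(e)/4.$$
This proves \eqref{eq:e3}.
\end{proof}

\section{Comparison of regret and information}\label{s:info}

We keep the notation \eqref{eq:S}. Let $o\in V$ minimize $\ip{\lambda,\cdot}$, and define
$$g(y)=\ip{\lambda,y-o},\qquad h(y)=\ip{v,y-o},\qquad \delta=\max_{y\in Q}\ip{\lambda',o-y}=\max_Q(h-g).$$
Thus $g(b)$ is the cost of playing $b$ under $\lambda$, and $\delta$ is the cost of playing $o$ under $\lambda'$. The next proposition says that if $\delta$ is large, then the inexpensive actions together carry much information. We interpret $\min\{1,c/0\}$ as $1$.

\begin{proposition}\label{prop:main}
Suppose that $\delta>0$, $\xi\in(0,1]$, and $\lambda\geq\mu\lambda'$ with $\mu=\xi/(2K)$. Then
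\begin{align}\label{eq:main}
\sum_{b\in V}S_b^2\min\Big\{1,\frac{\xi\delta}{g(b)}\Big\}\geq\frac{\xi\delta^2}{CL}.
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: an interval of levels.}
Let $G(s)=\min\{g(y):y\in Q,\ h(y)=s\}$. This function is convex, piecewise linear and nonnegative, and $G(0)=0$. Denote its right derivative by $\alpha$. Put $\varphi=(1-\alpha)^+$ on $[0,\max_Qh)$ and $\varphi=0$ beyond. Then $\varphi\leq1$ is nonincreasing and $\int_0^\infty\varphi=\delta$.

There is $X\geq\delta/4$ with $\varphi(2X)>\varphi(X)/4$. Otherwise $\varphi(2^j\delta/4)\leq4^{-j}$ for all $j\geq0$, which would give $\int_0^\infty\varphi\leq3\delta/4$. On $[X,2X]$ we have $0\leq\alpha<1$, and $1-\alpha$ varies by a factor less than $4$.

Split $[X,2X]$ into the intervals on which $\max\{\alpha,\xi\}\in(\zeta/2,\zeta]$, for $\zeta=1,\frac12,\frac14,\dots$ Since $\sum_\zeta\sqrt\zeta<4$, one of them, denoted by $I$, has length $W$ satisfying
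\begin{align}\label{eq:W}
X\sqrt\zeta/4\leq W\leq X,\qquad \zeta\geq\xi.
\end{align}
On $I$ we have $\alpha\leq\zeta$. The quantity $\alpha+\mu$ varies on $I$ by a factor at most $2$ if $\zeta\geq2\xi$, and at most $4K+1$ otherwise. Therefore the nondecreasing function
$$\psi=\log\frac{\alpha+\mu}{1-\alpha}$$
increases on $I$ by at most $\Psi=\log(20K)$. In Steps 2--4 we prove that
\begin{align}\label{eq:M}
M:=\sum_{b\in\Bc}S_b^2\geq\frac{W^2}{CL},\qquad\text{where }\ \Bc=\{b\in V:\ g(b)\leq17\zeta(S_b+X)\}.
\end{align}

\emph{Step 2: the edges crossing one level.}
Let $0<H\leq W/8$. Take $s\notin h(V)$ such that $[s-H,s+H]$ is in the interior of $I$. Put $u=\lambda-\alpha(s)v$, which is a convex combination of $\lambda$ and $\lambda'$. Since $\alpha(s)$ is a subgradient of $G$ at $s$,
\begin{align}\label{eq:gu}
g_u(y)=g(y)-G(s)-\alpha(s)(h(y)-s).
\end{align}
Let $z_\pm$ attain $G(s\pm H)$. Then
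\begin{align}\label{eq:z}
g_u(z_\pm)\leq H\sup_{|s'-s|\leq H}|\alpha(s')-\alpha(s)|\leq\zeta H.
\end{align}
We will apply Proposition~\ref{prop:edge} with some $\Delta\leq\zeta H$. Call a crossing edge \emph{cheap} if $g_u(b)\leq16\zeta(d_b+H)$ at both endpoints $b$. By \eqref{eq:e1}, the other edges have $\omega$-mass at most $1/8$.

Call the endpoint with the larger value of $S$ the \emph{owner} of the edge, breaking ties arbitrarily. If $b$ owns $e$, then Lemma~\ref{lem:flow} gives
\begin{align}\label{eq:owner}
d_b\leq h_e\leq N_{S_b}(e)\leq S_b\|e\|_\infty\leq S_b.
\end{align}
The owner of a cheap edge belongs to $\Bc$. Indeed, \eqref{eq:gu} and $G(s)\leq s\alpha(s)\leq2\zeta X$ give
$$g(b)\leq16\zeta(d_b+H)+\zeta d_b+2\zeta X\leq17\zeta(S_b+X).$$

\emph{Step 3: proof of \eqref{eq:M} for balanced games.}
Take $H=W/8$ and $\Delta=\zeta H$, and use case (B). By \eqref{eq:e2}, the edges with $\|e\|_\infty^2>4Ah_e/H$ have mass at most $1/2$. Hence some cheap edge satisfies $\|e\|_\infty^2\leq4Ah_e/H$. For its owner $b\in\Bc$, \eqref{eq:owner} gives $h_e^2\leq4AS_b^2h_e/H$, and so
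$$|h(b)-s|\leq h_e\leq4AS_b^2/H.$$
The levels $s$ allowed in Step 2 have Lebesgue measure $3W/4$. They are covered by intervals of total length $8AM/H$. This proves \eqref{eq:M}.

\emph{Step 4: proof of \eqref{eq:M} for the other games.}
We may assume that $S_b<W$ for all $b\in\Bc$, since otherwise \eqref{eq:M} is immediate. Set
$$J=\lceil\log_2K\rceil+4,\qquad\tau=\frac1{65AJ\kappa},\qquad H=\frac{\tau W}{32\Psi}.$$
Call a level $s$ \emph{good} if $[s-H,s+H]$ is in the interior of $I$ and
$$\psi(s+H)-\psi(s-H)\leq\tau/2,\qquad d_b>\frac W{16K}\quad\text{for all }b\in V.$$
Each of these three conditions removes a subset of $I$ of measure at most $W/8$. For the condition on $\psi$, this is because the increment has integral at most $2H\Psi$. Hence the good levels have measure at least $W/2$.

Fix a good level and put $\beta=\min\{\alpha(s)+\mu,\,1-\alpha(s)\}$. If $v_x\geq0$, then $u_x=\lambda'_x+(1-\alpha(s))v_x$. If $v_x<0$, then $u_x=\lambda_x+\alpha(s)|v_x|$ and $\lambda_x\geq\mu\lambda'_x\geq\mu|v_x|$. Therefore $u\geq\beta|v|$. Both $\log(\alpha+\mu)$ and $-\log(1-\alpha)$ are nondecreasing, so each varies by at most $\tau/2$ on $[s-H,s+H]$. The supremum in \eqref{eq:z} is thus at most $(\exp(\tau/2)-1)\beta\leq\tau\beta$. Consequently case (G) applies with $\Delta=H\min\{\zeta,\tau\beta\}$.

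Consider the grid $\{W2^{-j}:0\leq j<J\}$. Its least element is at most $W/(8K)$, which is less than $h_e$ for every crossing edge. Call a crossing edge \emph{regular} if it is cheap and
\begin{align}\label{eq:reg}
N_\rho(e)^2\leq16AJ\rho\,\varepsilon(\rho)\,h_e\qquad\text{for all $\rho$ in the grid.}
\end{align}
By \eqref{eq:e2}, condition \eqref{eq:reg} fails on a set of mass at most $1/8$. So the regular edges have mass at least $1/4$.

Let $\Bc'\subset\Bc$ be the set of vertices that own a regular edge at some good level. For $b\in\Bc'$, let $\rho_b$ be the least grid element with $\rho_b\geq S_b$, and put $\varepsilon_b=\varepsilon(\rho_b)$. Then $\rho_b\leq2S_b$. If $b$ owns a regular edge $e$, we have
$$\frac W{8K}<h_e\leq N_{\rho_b}(e)\leq W.$$
This has two consequences. First, \eqref{eq:reg} gives $d_b\leq h_e\leq16AJ\rho_b\varepsilon_b$. Second, summing \eqref{eq:e3} over $J$ dyadic values of $r$ shows that the regular edges owned by $b$ have mass at most $8J\varepsilon_b$. Therefore, at every good level,
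$$\frac14\leq\sum_{b\in\Bc'}\min\{1,8J\varepsilon_b\}\,\1_{|h(b)-s|\leq16AJ\rho_b\varepsilon_b}.$$
Integrating over the good levels, we obtain
\begin{align}\label{eq:cover}
W\leq256AJ\sum_{b\in\Bc'}\rho_b\varepsilon_b\min\{1,8J\varepsilon_b\}.
\end{align}
If $\rho_b>\tau H$, then $\varepsilon_b\leq2\rho_b/H$ and the summand is at most $8S_b^2/H$. If $\rho_b\leq\tau H$, then $\varepsilon_b\leq2\tau$ and the summand is at most $64J\tau^2S_b$.

Suppose first that $\kappa=K^{1/5}$. By the Cauchy--Schwarz inequality, \eqref{eq:cover} gives
$$W\leq CAJ\big(M/H+J\tau^2\sqrt{KM}\big).$$
Thus either
\begin{align}\label{eq:large}
M\geq\frac{WH}{CAJ}\geq\frac{W^2}{CA^2J^2\Psi\kappa}\geq\frac{W^2}{CL},
\end{align}
or $M\geq W^2\kappa^4/(CK)=W^2/(C\kappa)$. Both imply \eqref{eq:M}.

Suppose now that $\kappa=1/\gamma$. We claim that $\rho_b>\tau H$ for all $b\in\Bc'$, so that \eqref{eq:cover} gives \eqref{eq:large}. Otherwise, let $e$ be a regular edge whose owner has $\rho_b\leq\tau H$. Put
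$$\chi=\sum_{x:\,e_x\neq0}|v_x|\geq h_e,$$
and let $\rho$ be the least grid element with $\rho\geq\min\{\chi,\rho_b\}$. Then $\rho\leq\rho_b$ and $\rho\leq2\chi$. The nonzero coordinates of $e$ have modulus at least $\gamma$, so
$$N_\rho(e)\geq\gamma\min\{\rho,\chi\}\geq\gamma\rho/2.$$
We also have $h_e\leq N_\rho(e)$, because either $\rho=\rho_b$, or $\rho\geq\chi$ and $N_\rho(e)=\ip{|v|,|e|}$. Since $\varepsilon(\rho)\leq2\tau$, \eqref{eq:reg} yields $N_\rho(e)\leq32AJ\tau\rho<\gamma\rho/2$. This is a contradiction.

\emph{Step 5: conclusion.}
If some $b\in\Bc$ has $S_b>X$, then $g(b)\leq34S_b$. Its term in \eqref{eq:main} is at least $\min\{S_b^2,\xi\delta S_b/34\}\geq\xi\delta^2/136$. Otherwise $g\leq34\zeta X$ on $\Bc$. By \eqref{eq:W} and \eqref{eq:M}, the left side of \eqref{eq:main} is then at least
$$\frac{\zeta X^2}{CL}\min\Big\{1,\frac{\xi\delta}{34\zeta X}\Big\}\geq\frac{\xi\delta^2}{CL},$$
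where we used $\zeta\geq\xi$ and $X\geq\delta/4$.
\end{proof}

\begin{rmk}
The factor $\kappa$ comes from the term $D$ in \eqref{eq:drift}, which is absent in balanced games. Because of it, the two parts of $\varepsilon(\rho)=\tau+\rho/H$ call for different values of $H$ at different scales $\rho$. We do not know whether $\kappa$ can be removed for all games.
\end{rmk}

We now bound the information ratio of Russo and Van Roy \cite{RV}, with information measured in total variation. Let $\nu\in\Pc(\Xc\times[K])$ have full support; it is the joint law of an outcome and a competing action. Denote its marginals by $\lambda$ and $(\mu_a)_{a\in[K]}$, and the conditional law of the outcome given $a$ by $\lambda_a$. For $q\in\Pc([K])$ define
\begin{align*}
r_\nu(q)&=\sum_bq_b\ip{\lambda,\ell_b}-\sum_a\mu_a\ip{\lambda_a,\ell_a},\\
\Ic_\nu(q)&=\sum_{a,b}\mu_aq_b\TV\big((\Phi_b)_\sharp\lambda,(\Phi_b)_\sharp\lambda_a\big)^2.
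\end{align*}

\begin{proposition}\label{prop:ratio}
There is a number $\Gamma$ with $1\leq\Gamma\leq Cm^2KL$ such that, for every such $\nu$, some $q\in\Pc([K])$ satisfies $r_\nu(q)\leq\sqrt{\Gamma\,\Ic_\nu(q)}$.
\end{proposition}
\begin{proof}
Define $o$ and $g$ from $\lambda$ as above, and put
$$\delta_a=\max_{y\in Q}\ip{\lambda_a,o-y},\qquad\bar\delta=\sum_a\mu_a\delta_a.$$
If $\bar\delta=0$, playing $o$ gives $r_\nu\leq0$. Otherwise, give each $b\in V$ the probability $K^{-1}\min\{1,\bar\delta/g(b)\}$, and add the remaining probability to $o$. Since $\lambda=\sum_a\mu_a\lambda_a$,
$$r_\nu(q)=\sum_bq_bg(b)+\sum_a\mu_a\ip{\lambda_a,o-\ell_a}\leq2\bar\delta.$$
Let $E$ be the set of $a$ with $\delta_a\geq\bar\delta/4$ and $\mu_a\delta_a\geq\bar\delta/(2K)$. Then $\sum_{a\in E}\mu_a\delta_a\geq\bar\delta/4$.

For $a\in E$, put $\xi=\min\{1,\bar\delta/\delta_a\}$. We have $\lambda\geq\mu_a\lambda_a\geq\xi\lambda_a/(2K)$ and $\bar\delta/4\leq\xi\delta_a\leq\bar\delta$. Proposition~\ref{prop:main} with $\lambda'=\lambda_a$ gives
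$$\sum_bq_b\TV\big((\Phi_b)_\sharp\lambda,(\Phi_b)_\sharp\lambda_a\big)^2\geq\frac{\xi\delta_a^2}{Cm^2KL}\geq\frac{\delta_a\bar\delta}{4Cm^2KL}.$$
Multiplying by $\mu_a$ and summing over $E$, we conclude that $\Ic_\nu(q)\geq\bar\delta^2/(Cm^2KL)$.
\end{proof}

\section{Upper bound by a discrete supersolution}\label{s:upper}

In this section we convert Proposition~\ref{prop:ratio} into a strategy. The forecaster keeps a weight for each expert, and chooses the law of the action together with the update of the weights. This is the exploration-by-optimization method of \cite{LSexo}, in a variant of the Hellinger form introduced in \cite{FRSS}. We include the argument for completeness.

\begin{lemma}\label{lem:step}
Let $\eta\in(0,1]$ and $p\in\Pc([K])$. There are $q\in\Pc([K])$ and positive numbers $f_{b,\sigma}(a)$, for $a,b\in[K]$ and $\sigma\in\Phi_b(\Xc)$, such that $\sum_ap_af_{b,\sigma}(a)\leq1$ and
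\begin{align}\label{eq:step}
\sum_bq_b\Big(\eta\big(\ell_b(x)-\ell_a(x)\big)+f_{b,\Phi_b(x)}(a)^{-1/2}\Big)\leq1+2\eta^2\Gamma\qquad\text{for all }x,a.
\end{align}
\end{lemma}
\begin{proof}
Restrict to $q>0$ and use the variables $q$ and $y_{b,\sigma}=q_bf_{b,\sigma}$. The constraints are linear, and the left side of \eqref{eq:step} is convex because $(q,y)\mapsto q^{3/2}y^{-1/2}$ is convex. By the minimax theorem \cite{Sion}, it suffices to show the following: for each $\nu\in\Pc(\Xc\times[K])$, the infimum of the $\nu$-average of the left side is at most $1+\eta^2\Gamma$. This infimum is finite and concave in $\nu$, so we may assume that $\nu$ has full support.

For fixed $b$, write $\E_\sigma$ for the expectation under $(\Phi_b)_\sharp\lambda$. Let $\varrho_a$ be the density of $(\Phi_b)_\sharp\lambda_a$ with respect to this law, and define
$$n(\sigma)=\sum_ap_a\varrho_a(\sigma),\qquad f_{b,\sigma}(a)=\frac{\varrho_a(\sigma)}{n(\sigma)},\qquad B(\sigma)=\sum_a\mu_a\sqrt{\varrho_a(\sigma)}.$$
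We have $\E_\sigma n=1$, and $B\leq1$ because $\sum_a\mu_a\varrho_a=1$. The $\nu$-average of $f_{b,\Phi_b(x)}(a)^{-1/2}$ equals
$$\E_\sigma[\sqrt n\,B]\leq\frac{1+\E_\sigma B}2\leq1-\frac14\sum_a\mu_a\TV\big((\Phi_b)_\sharp\lambda,(\Phi_b)_\sharp\lambda_a\big)^2.$$
The last step uses the standard inequality $\sum_\sigma\sqrt{p_\sigma p'_\sigma}\leq1-\frac12\TV(p,p')^2$ for probability vectors.

Hence the average of the left side of \eqref{eq:step} is at most $1+\eta r_\nu(q)-\Ic_\nu(q)/4$. For the $q$ of Proposition~\ref{prop:ratio}, this is at most $1+\eta^2\Gamma$. Approximating $q$ by positive vectors completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start from the weights $w_0(\pi)=1/|\Pi|$. At round $t$, let $p_a$ be proportional to the total weight $w_{t-1}$ of the experts who recommend $a$, and take $q,f$ from Lemma~\ref{lem:step}. Draw $I_t$ from $q$ and set
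$$w_t(\pi)=w_{t-1}(\pi)\,f_{I_t,\Phi_{I_t}(x_t)}(a_t(\pi)).$$
The total weight does not increase, so $w_t\leq1$. We verify that
$$U_t=\sum_{\pi\in\Pi}w_t(\pi)^{-1/4}\exp\Big(\frac\eta2R_t(\pi)-2\eta^2\Gamma t\Big)$$
is a supermartingale against every adversary.

Condition on the past, on $x_t$ and on the recommendations. Fix $\pi$, and let $y=R_t(\pi)-R_{t-1}(\pi)\in[-1,1]$ and $f=w_t(\pi)/w_{t-1}(\pi)$. Using $\exp(\eta y)\leq1+\eta y+\eta^2$ and \eqref{eq:step}, we get
$$\E\big[\exp(\eta y/2)f^{-1/4}\big]\leq\tfrac12\E\big[\exp(\eta y)+f^{-1/2}\big]\leq1+\eta^2\big(\Gamma+\tfrac12\big)\leq\exp(2\eta^2\Gamma).$$
Since $U_0=|\Pi|^{5/4}$ and $w_T\leq1$, it follows that
\begin{align}\label{eq:mgf}
\E\exp\Big(\frac\eta2\Reg_T\Big)\leq|\Pi|^{5/4}\exp(2\eta^2\Gamma T).
\end{align}
Choose $\eta=\sqrt{\log|\Pi|/(\Gamma T)}$. If $\eta\leq1$, Jensen's inequality gives $\E[\Reg_T]\leq7\sqrt{\Gamma T\log|\Pi|}$. If $\eta>1$, the same bound follows from $\Reg_T\leq T$. For the high-probability bound, replace $|\Pi|$ by $|\Pi|/\epsilon$ in the choice of $\eta$ and apply Markov's inequality to \eqref{eq:mgf}. The bounds on $v_T$ follow from \eqref{eq:L} with $|\Pi|=K$.
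\end{proof}

\section{Lower bound by a hidden common shift}\label{s:lower}

A linear dependence on $m$ is known to be necessary for two actions \cite{LSclean}, and the factor $\sqrt K$ is necessary for bandits \cite{ACFS}. We obtain both at once by adding a hidden shift to the signals of a bandit and following the argument of \cite{ACFS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let
$$\Xc=\{1,\dots,m-1\}\times\{0,1\}^K,\qquad\ell_a(i,y)=y_a,\qquad\Phi_a(i,y)=i+y_a.$$
Each action has $m$ signals and is the unique best action for some outcome, so the game is non-degenerate. It is locally observable because $\ell_c-\ell_b=\Phi_c-\Phi_b$. The uniform distribution shows that it is balanced.

Put $p_j=\frac2m\sin^2(\pi j/m)$ for $0\leq j\leq m$. This is a probability vector supported on $\{1,\dots,m-1\}$, and
$$\sum_{j=1}^m\big(\sqrt{p_j}-\sqrt{p_{j-1}}\big)^2=4\sin^2\frac\pi{2m}\leq\frac{\pi^2}{m^2}.$$
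Let $\epsilon=\frac m{8\pi}\sqrt{K/T}\leq\frac14$. Under $\P_0$, the outcomes are i.i.d., the shift $i$ has law $p$, and the $y_b$ are fair bits, all independent. Under $\P_a$, the only change is that $y_a$ has mean $\frac12-\epsilon$.

The signal of action $a$ then equals $j$ with probability $(\frac12+\epsilon)p_j+(\frac12-\epsilon)p_{j-1}\geq\frac14(p_j+p_{j-1})$. Bounding relative entropy by the $\chi^2$-divergence, the relative entropy of its law under $\P_0$ with respect to its law under $\P_a$ is at most
$$4\epsilon^2\sum_{j=1}^m\frac{(p_j-p_{j-1})^2}{p_j+p_{j-1}}\leq\frac{8\pi^2\epsilon^2}{m^2}.$$
The other actions have the same signal law under both measures. Fix a strategy, and let $n_a$ be the number of rounds in which it plays $a$. The chain rule and Pinsker's inequality give
$$\E_an_a\leq\E_0n_a+\frac{2\pi\epsilon T}m\sqrt{\E_0n_a}.$$
Since $\sum_an_a=T$, averaging over $a$ yields
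$$\frac1K\sum_a\E_an_a\leq\frac TK+\frac{2\pi\epsilon T}m\sqrt{\frac TK}\leq\frac{3T}4.$$
Under $\P_a$, the expected regret is at least $\epsilon(T-\E_an_a)$. For some $a$ it is therefore at least $\epsilon T/4=m\sqrt{KT}/(32\pi)\geq m\sqrt{KT}/101$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFS} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire, \emph{The nonstochastic multiarmed bandit problem}, SIAM J. Comput., 32 (2002), pp.~48--77.

\bibitem{BQJZ} K.~Balagopalan, H.~Qin, K.-S. Jun, and C.~Zhang, \emph{Efficient contextual partial monitoring with general function approximation}, arXiv:2610.19804.

\bibitem{Ball} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal., 2 (1992), pp.~137--172.

\bibitem{BCL} K.~Ball, E.~A. Carlen, and E.~H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math., 115 (1994), pp.~463--482.

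\bibitem{BFPRS} G.~Bart\'ok, D.~P. Foster, D.~P\'al, A.~Rakhlin, and C.~Szepesv\'ari, \emph{Partial monitoring---classification, regret bounds, and algorithms}, Math. Oper. Res., 39 (2014), pp.~967--997.

\bibitem{BEZ} E.~Bayraktar, I.~Ekren, and X.~Zhang, \emph{A PDE approach for regret bounds under partial monitoring}, arXiv:2209.01256.

\bibitem{DEC} F.~Di~Gennaro, K.~Eldowa, and N.~Cesa-Bianchi, \emph{Instance-dependent regret bounds for nonstochastic linear partial monitoring}, arXiv:2510.19158.

\bibitem{DK} N.~Drenska and R.~V. Kohn, \emph{Prediction with expert advice: a PDE perspective}, arXiv:1904.11401.

\bibitem{FRSS} D.~J. Foster, A.~Rakhlin, A.~Sekhari, and K.~Sridharan, \emph{On the complexity of adversarial decision making}, arXiv:2206.13063.

\bibitem{FR} D.~P. Foster and A.~Rakhlin, \emph{No internal regret via neighborhood watch}, arXiv:1108.6088.

\bibitem{KKW} V.~A. Kobzar, R.~V. Kohn, and Z.~Wang, \emph{New potential-based bounds for prediction with expert advice}, in Conference on Learning Theory, 2020.

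\bibitem{LSclean} T.~Lattimore and C.~Szepesv\'ari, \emph{Cleaning up the neighborhood: a full classification for adversarial partial monitoring}, arXiv:1805.09247.

\bibitem{LSinfo} T.~Lattimore and C.~Szepesv\'ari, \emph{An information-theoretic approach to minimax regret in partial monitoring}, arXiv:1902.00470.

\bibitem{LSexo} T.~Lattimore and C.~Szepesv\'ari, \emph{Exploration by optimisation in partial monitoring}, arXiv:1907.05772.

\bibitem{Pisier} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math., 20 (1975), pp.~326--350.

\bibitem{RV} D.~Russo and B.~Van~Roy, \emph{An information-theoretic analysis of Thompson sampling}, J. Mach. Learn. Res., 17 (2016), no.~68.

\bibitem{Sion} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math., 8 (1958), pp.~171--176.

\bibitem{TIH} T.~Tsuchiya, S.~Ito, and J.~Honda, \emph{Best-of-both-worlds algorithms for partial monitoring}, arXiv:2207.14550.

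\end{thebibliography}

\end{document}
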